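\documentclass{amsproc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\sGpd}{\mathbf{sGpd}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ca}[1]{\mathcal{#1}}

\begin{document}

\title{Descent of coverings and the semi-strictification problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each contractible globular operad $P$ defines a notion of $n$-category, and the semi-strictification problem asks for which $P$ every weak $n$-category is equivalent to a $P$-algebra. In this article we give a necessary and sufficient condition, for all $P$ and all finite $n$. Our principal result -- the test theorem -- says that it suffices to strictify one countable weak $n$-category, the free one on the terminal computad, and that any strictification of it induces a functorial strictification of all weak $n$-categories. We then prove, for every $n \geq 3$, that it does not suffice to strictify all homotopy $n$-types, that semi-strictness is undecidable, and that there is no strictest semi-strict operad.
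\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the globular approach to higher category theory \cite{Bat98,Lei}, a notion of $n$-category is a contractible operad. At one extreme is the operad $K$ for weak $n$-categories, and at the other the terminal operad $T$ for strict ones. For $n \leq 2$ the two have the same algebras up to equivalence \cite{MP}. For $n=3$ they do not, but every tricategory is equivalent to a Gray category \cite{GPS}. The search for higher analogues of Gray categories motivates the work of Batanin, Cisinski and Weber \cite{BCW}, which explains how to pass from an operad to a tensor product, and so to an inductive description of its algebras. That theory takes the operad as its input, and leaves open the prior matter of which operads one may use.

\begin{question}\label{q:which}
For which contractible operads $P$ is every weak $n$-category equivalent to a $P$-algebra?
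\end{question}

We call such operads \emph{semi-strict}. Throughout, two weak $n$-categories are equivalent when they are joined by a span of surjective equivalences, as in \cite{Cot,Nis}.

Many particular structures have been proposed or studied with this question in mind. Among them are the $4$-dimensional structures of Crans \cite{Cra} and of Bourke and Lobbia \cite{BL}, the strictly unital ones of \cite{BCW,FRRV}, and the weakly unital ones of Simpson \cite{Sim} and of Joyal and Kock \cite{JK}. Outside the globular setting, Chanavat and Hadzihasanovic \cite{CH} have proved a semi-strictification theorem in all dimensions. For general operads, Batanin \cite{Bat02} conjectured a sufficient condition in terms of slices, which are studied further in \cite{Gri}. To our knowledge no necessary and sufficient condition has been given for general $n$.

The first main result of this article, theorem(\ref{thm:test}), provides one. Let $\D_n$ be the weak $n$-category freely generated by one object and, for each $1 \leq k \leq n$, one $k$-cell between each pair of parallel $(k{-}1)$-cells. Then \emph{$P$ is semi-strict iff $\D_n$ is equivalent to a $P$-algebra}. Moreover any one such equivalence produces a functor which replaces every weak $n$-category by a naturally equivalent $P$-algebra. Thus a semi-strictification theorem proved object by object, with arbitrary choices, can always be made functorial. Nothing is assumed about $P$ beyond contractibility. In theorem(\ref{thm:coherence}) we add that if the canonical map from $\D_n$ to the $P$-algebra it generates is a surjective equivalence, then $P$-algebras and weak $n$-categories have the same homotopy theory. In this sense coherence for a single free structure implies strictification, in every finite dimension.

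The proof extends the familiar strictification of a monoidal category, in which an object is replaced by a word in objects \cite{JS}. A word is a shape together with a labelling of it. In higher dimensions the shapes are the cells of $\D_n$, and the labelled shapes form a weak $n$-category over $\D_n$, along which coherence cells lift uniquely. We prove that such a covering descends along any surjective equivalence onto a $P$-algebra, and that the result is again a $P$-algebra. This is theorem(\ref{thm:descent}). The use of terminal computads to record shapes goes back to work on presheaf categories of computads, see \cite{Bat02,Hen,DFMRV}.

The customary test of a proposed definition is a different one, namely that it should account for all homotopy $n$-types. This is the test which strict $3$-categories fail \cite{Sim}, and which Grothendieck's weak $\infty$-groupoids have recently been shown to pass \cite{OAI}.

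\begin{question}\label{q:types}
If the fundamental $n$-groupoid of every space is equivalent to a $P$-algebra, must $P$ be semi-strict?
\end{question}

Our second main result, theorem(\ref{thm:types}), answers this negatively for every $n \geq 3$. We construct a contractible operad whose algebras account functorially for all homotopy $n$-types, but not for the braided monoidal category of braids.

Finally, it has long been hoped that some semi-strict notion would be distinguished as the strictest; see for instance the requirements listed in section(3) of \cite{Bat02}. A morphism of operads $P \to P'$ makes every $P'$-algebra into a $P$-algebra, so one precise form of this hope is the following.

\begin{question}\label{q:strictest}
Is there a semi-strict operad which receives a morphism from every semi-strict operad?
\end{question}

For $n \leq 2$ the operad $T$ is one. Theorem(\ref{thm:strictest}) says that for $n \geq 3$ there is none, and also that no algorithm decides whether a finitely presented operad with contraction is semi-strict. So while the test theorem reduces question(\ref{q:which}) to a question about one object, that question must still be settled separately for each operad of interest.

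The plan of the article is as follows. Section(\ref{sec:review}) recalls what we need about operads. The descent theorem occupies section(\ref{sec:descent}), and the test theorem section(\ref{sec:test}). Questions (\ref{q:types}) and (\ref{q:strictest}) are answered in sections (\ref{sec:types}) and (\ref{sec:strictest}).

\emph{Notation and terminology}. Unless stated otherwise $n \geq 1$ is finite, and globular sets and operads are $n$-dimensional. Any two objects count as parallel. As in \cite{BCW} a $k$-stage tree $\pi$ is identified with its globular pasting scheme, and $\tr\pi$ is its truncation to height $k-1$, which includes into $\pi$ as source and as target. A $k$-stage tree with $k \geq 1$ is \emph{degenerate} when it has no $k$-cells. A \emph{diagram} in $X$ is a map $\pi \to X$. For a map $Z \to C$ and a cell $c$ of $C$, the set of cells over $c$ is denoted $Z_c$. We say that $c$ \emph{lifts uniquely} when each cell over the source of $c$ is the source of exactly one cell over $c$.

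\section{Review of contractible operads}
\label{sec:review}

Let $T$ be the monad for strict $n$-categories. By an \emph{operad} we mean a $T$-operad over $\mathbf{Set}$ in the sense of \cite{BCW}, that is, a cartesian monad morphism $P \to T$ which is the identity on objects. Thus $P$ has, for each $k$-stage tree $\pi$, a set of $k$-dimensional operations of arity $\pi$, whose sources and targets have arity $\tr\pi$. In a $P$-algebra an operation $p$ assigns a $k$-cell $p(x)$ to each diagram $x$ of shape $\pi$. A cell is \emph{structural} when it is a value of an operation of degenerate arity. In a free algebra $PG$, the structural cells are those lying over identity cells of $TG$.

A map $f:X \to Y$ of globular sets is a \emph{trivial fibration}, or surjective equivalence, when it is surjective on objects and, for all parallel $(k{-}1)$-cells $a,b$, it maps the $k$-cells $a \to b$ onto the $k$-cells $fa \to fb$, bijectively if $k=n$. Trivial fibrations are stable under composition and pullback. They have sections, constructed one dimension at a time, and so diagrams lift along them. We shall use without comment that an algebra structure passes along a split epimorphism $r$ of globular sets as soon as $rp(x)$ depends only on $p$ and $rx$.

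An operad $P$ is \emph{contractible} when $P1 \to T1$ is a trivial fibration, in which case so is each $PG \to TG$. A \emph{contraction} is a choice of the required liftings. The initial operad with contraction is denoted $K$, and its algebras are the \emph{weak $n$-categories} \cite{Lei}. In an algebra for a contractible operad we speak of identity cells, and of composites of $k$-cells along a $(k{-}1)$-cell, with reference to chosen operations whose sources and targets are identity operations.

An \emph{operad under $K$} is a contractible operad $P$ with a morphism $K \to P$, for instance the one determined by a contraction on $P$. Its algebras are then weak $n$-categories.

\begin{definition}\label{def:semistrict}
Weak $n$-categories $A$ and $B$ are \emph{equivalent} when there are morphisms of $K$-algebras $A \leftarrow C \rightarrow B$ which are trivial fibrations. An operad $P$ under $K$ is \emph{semi-strict} when every weak $n$-category is equivalent to a $P$-algebra.
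\end{definition}

This is the span equivalence of \cite{Cot,Nis}, and it is transitive by stability under pullback. By Brown's factorisation lemma \cite{Bro}, it coincides with isomorphism in the homotopy category of any model structure having these trivial fibrations and all objects fibrant. We do not assume that such a model structure exists.

The same definitions make sense for $n=\omega$, with no bijectivity condition, and we write $K_\omega$ for the resulting initial operad. For $1 \leq m<n \leq \omega$, the \emph{truncation} $t_mX$ of an $n$-globular set is obtained by identifying $m$-cells joined by a zigzag of $(m{+}1)$-cells and discarding the higher cells. This preserves trivial fibrations, since zigzags lift along them. For $P$ contractible, let $t_mP$ be the contractible $m$-operad with the same operations as $P$ in dimensions less than $m$. If $X$ is a $P$-algebra then $t_mX$ is a $t_mP$-algebra. Indeed parallel operations of the same arity are joined by an operation, and if one $m$-cell of a diagram $x$ is moved along an $(m{+}1)$-cell, then an operation $p \to p$ moves $p(x)$ along with it. One has $t_nK_\omega=K$, and conversely a weak $n$-category becomes a weak higher category of any greater dimension by repeating its $n$-cells; see section(9.3) of \cite{Lei}.

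\section{Descent theorem}
\label{sec:descent}

\subsection{Overview}
Suppose that $C \to Y$ is a trivial fibration onto a $P$-algebra, and that $Z \to C$ lifts coherence cells uniquely. We wish to identify the fibres of $Z$ over the different lifts of a cell of $Y$, compatibly with all the operations. In section(\ref{ssec:collapse}) we do this when $Y$ is strict, by collapsing coherence cells from the top dimension downwards. Since $PG \to TG$ is a trivial fibration, this also deals with free $P$-algebras. In section(\ref{ssec:descent}) the general case is deduced using the canonical presentation of $Y$ by free algebras.

\subsection{Collapsing coherence cells}
\label{ssec:collapse}

\begin{lemma}\label{lem:collapse}
Let $R$ be a contractible operad and $Z$ an $R$-algebra. Suppose that certain cells of positive dimension, called vertical, satisfy the following conditions.
\begin{itemize}
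\item[(V1)] If $p$ is an operation of dimension $k \geq 1$ and all the $k$-cells of a diagram $x$ are vertical, then $p(x)$ is vertical.
\item[(V2)] If there is a vertical cell $a \to b$ then there is one $b \to a$.
\item[(V3)] Parallel vertical $k$-cells are joined by a vertical cell if $k<n$, and are equal if $k=n$.
\end{itemize}
Then among the morphisms from $Z$ to strict $n$-categories which send vertical cells to identities, there is a universal one $Z \to \overline Z$. It is a trivial fibration, and parallel cells of dimension less than $n$ with the same image are joined by a vertical cell.
\end{lemma}

\begin{proof}
For $0 \leq k<n$ let $R^{(k)}$ be the quotient of $R$ in which operations of dimension greater than $k$ are identified when they have the same arity, $k$-source and $k$-target. By contractibility these classes are exactly the triples $(\pi;q,q')$, where $q,q'$ are parallel $k$-dimensional operations whose arity is the truncation of $\pi$ to height $k$, and $R1 \to R^{(k)}1$ is a trivial fibration. So an $R^{(k)}$-algebra is an $R$-algebra on which identified operations act equally. One has $R^{(n-1)}=R$ and $R^{(0)}=T$, and we put $R^{(-1)}=T$.

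We construct trivial fibrations of $R$-algebras
\[ Z=Z^{n-1} \longrightarrow Z^{n-2} \longrightarrow \cdots \longrightarrow Z^{-1}=\overline Z \]
such that $Z^k$ is an $R^{(k)}$-algebra, and such that $Z \to Z^k$ is bijective in dimensions at most $k$ and identifies parallel vertical $(k{+}1)$-cells. For $k=n-1$ this holds by (V3). Suppose that $Z^k$ is given and $k \geq 0$.

For parallel $(k{-}1)$-cells $a,b$ of $Z^k$, the cells with $(k{-}1)$-source $a$ and $(k{-}1)$-target $b$ form a strict $(n{-}k)$-category under the operations $(\pi;1,1)$. We call these the homs; when $k=0$ the only hom is $Z^0$ itself.

Let $q$ be a $k$-dimensional operation whose arity $\rho$ has $m$ cells of dimension $k$, and fix a map $\xi$ to $Z^k$ from the lower dimensional cells of $\rho$. This determines homs $H_1,\dots,H_m$ in which the arguments of $q$ lie, and a hom $H$ in which its value lies. A tree $\pi$ truncating to $\rho$ is obtained by grafting trees $\pi_1,\dots,\pi_m$ onto the nodes of height $k$. An extension $x:\pi \to Z^k$ of $\xi$ amounts to diagrams $\pi_i \to H_i$, whose composites we denote by $x_i$. The operations $(\pi;q,q)$ in which all the $\pi_i$ are globes define a map $q_*:\prod_i H_i \to H$, given on objects by $q$. If $q'$ is parallel to $q$ and of the same arity, the operation $q \to q'$ of degenerate arity gives arrows $\theta:q_*(a) \to q'_*(a)$ for the objects $a$ of $\prod_i H_i$. Then $q_*$ is a strict functor, and
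\begin{equation}\label{eq:normal}
(\pi;q,q')(x) \;=\; \theta \circ q_*(x_1,\dots,x_m) \;=\; q'_*(x_1,\dots,x_m) \circ \theta,
\end{equation}
where $\circ$ is whiskering in $H$ by the appropriate component. Indeed, in each of the equations being asserted, the two sides are values of operations with the same arity, $k$-source and $k$-target.

In each hom $H$ let $V$ be the set of images of vertical $(k{+}1)$-cells of $Z$. By (V1), (V2) and the inductive hypothesis, $V$ is a subgroupoid containing all the objects, with at most one arrow from any object to any other. Let $H/V$ be obtained by identifying objects joined in $V$, and identifying each higher cell with its whiskerings by arrows of $V$. This is a strict $(n{-}k)$-category, isomorphic to the full subcategory of $H$ on a set of representatives, and $H \to H/V$ is surjective on objects and fully faithful. Replacing each $H$ by $H/V$ therefore gives a trivial fibration of globular sets $Z^k \to Z^{k-1}$.

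By (V1) the functors $q_*$ take tuples of arrows of $V$ to arrows of $V$, and the components of $\theta$ lie in $V$. So by (\ref{eq:normal}), for an operation $p$ of dimension at least $k$, the image of $p(x)$ in $Z^{k-1}$ depends only on the image of $x$ and the image of $p$ in $R^{(k-1)}$. Hence $Z^{k-1}$ is an $R^{(k-1)}$-algebra. Two $k$-cells of $Z$ are identified in it exactly when they are joined by a vertical cell, and by (V3) this completes the induction.

A vertical $(k{+}1)$-cell becomes an identity in $Z^{k-1}$. A morphism to a strict $n$-category sending vertical cells to identities factors uniquely through each $Z^k$ in turn, which gives the universal property. Finally the maps after $Z^{k-1}$ are injective on each set of parallel $k$-cells, and this gives the last assertion.
\end{proof}

\begin{lemma}\label{lem:strict-base}
Let $R$ be contractible, and let $Z \to C \to B$ be morphisms of $R$-algebras with $B$ strict and $C \to B$ a trivial fibration. Call a cell of $Z$ or $C$ vertical when it lies over an identity of $B$, and suppose that vertical cells of $C$ lift uniquely to $Z$. Then $Z$ satisfies \textup{(V1)--(V3)}, and $Z \to C \times_B \overline Z$ is an isomorphism.
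\end{lemma}

\begin{proof}
Condition (V1) holds because it holds for the identity cells of $B$. Let $u,u'$ be vertical $k$-cells of $Z$ with the same source, whose images $c,c'$ in $C$ are parallel. Then $c$ and $c'$ lie over the same cell of $B$. If $k=n$ then $c=c'$, and so $u=u'$. If $k<n$ there is a vertical cell $c \to c'$. Its lift with source $u$ has as target a lift of $c'$ with the same source as $u'$, which must be $u'$. This proves (V3). Taking $u'$ to be an identity, it also proves that
\begin{itemize}
\item[$(*)$] if $z \to z'$ is vertical and $z,z'$ lie over the same cell of $C$, then $z=z'$.
\end{itemize}
Given a vertical cell $z \to z'$ over $c \to c'$, choose a vertical cell $c' \to c$ and lift it to $z' \to z''$. Applying $(*)$ to the composite gives $z''=z$, whence (V2).

We prove that $Z \to C \times_B \overline Z$ is bijective on $k$-cells by induction on $k$. Two $k$-cells with the same image are parallel by induction, and so are equal by lemma(\ref{lem:collapse}) and $(*)$. Given a $k$-cell $(c,\bar z)$, its source and target come from parallel cells of $Z$, and we may lift $\bar z$ to a cell $z$ between these. The image $c'$ of $z$ is parallel to $c$ and lies over the same cell of $B$. If $k=n$ then $c'=c$. Otherwise we lift a vertical cell $c' \to c$ to one with source $z$, and its target maps to $(c,\bar z)$.
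\end{proof}

\subsection{The theorem and its proof}
\label{ssec:descent}
Let $P$ be an operad under $K$, let $Y$ be a $P$-algebra, and let $f:C \to Y$ be a trivial fibration of $K$-algebras. A \emph{covering} of $C$ is a morphism of $K$-algebras $Z \to C$ along which $c$ lifts uniquely whenever $fc$ is a structural cell of the $P$-algebra $Y$.

\begin{theorem}\label{thm:descent}
\emph{({\bf Descent theorem})} For each covering $Z \to C$ there are, functorially in $Z$, a morphism of $P$-algebras $W \to Y$ and an isomorphism of $K$-algebras $Z \cong C \times_Y W$ over $C$. Moreover, given a diagram $y:\pi \to Y$ and operations $p,p'$ of $P$ of arity $\pi$, there is a bijection $W_{p(y)} \cong W_{p'(y)}$ which takes $p(w)$ to $p'(w)$ for every lift $w$ of $y$.
\end{theorem}

\begin{proof}
Let $F=PG$ be a free $P$-algebra with a morphism to $Y$, and write $F^*$ for pullback along this morphism. The composite $F^*C \to F \to TG$ is a trivial fibration, and the cells of $F^*C$ over identities map to structural cells of $Y$. So lemma(\ref{lem:strict-base}) gives
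\[ F^*Z \;\cong\; F^*C \times_{TG} \overline{F^*Z}. \]
A morphism $F'=PG' \to F$ of $P$-algebras over $Y$ induces a strict functor $TG' \to TG$, and so by the universal property a strict functor $\overline{F'^*Z} \to \overline{F^*Z}$ over it.

Let $y$ be a $k$-cell of $Y$, and choose such an $F$ together with a cell $\xi$ over $y$. For cells $z,z'$ of $Z$ over $y$, write $z \sim z'$ when $(\xi,z)$ and $(\xi,z')$ have the same image in $\overline{F^*Z}$. By the displayed isomorphism, each class meets $Z_c$ exactly once for each $c$ over $y$. The relation does not depend on $(F,\xi)$. For $\xi$ is classified by a morphism to $F$ from the free algebra on the $k$-globe, so the relation defined by the generating cell of that algebra is contained in the one defined by $\xi$; and two nested equivalence relations with a common set of representatives are equal.

It follows that $\sim$ is compatible with sources and targets. So $W=Z/{\sim}$ is a globular set over $Y$, and as globular sets
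\begin{equation}\label{eq:local}
Z \cong C \times_Y W, \qquad\qquad F^*W \cong F \times_{TG} \overline{F^*Z}.
\end{equation}
The second isomorphism exhibits $F^*W$ as a pullback of $P$-algebras. For this structure $F^*Z \to F^*W$ is a morphism of $K$-algebras, and the map $F'^*W \to F^*W$ induced by any $F' \to F$ as above is a morphism of $P$-algebras.

Now $PPY \rightrightarrows PY \to Y$ is a split coequaliser of globular sets over $Y$. Pulling it back gives a split coequaliser
\[ (PPY)^*W \rightrightarrows (PY)^*W \longrightarrow W \]
in which the parallel maps are morphisms of $P$-algebras. By Beck's theorem $W$ has a unique $P$-algebra structure making the last map a morphism, and then $W \to Y$ is also one. The map $Z \to W$ is a morphism of $K$-algebras, because it becomes one on composing with $(PY)^*Z \to Z$, which is a morphism having a section in globular sets. All these constructions are functorial in $Z$.

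For the last assertion take $F=P\pi$, mapping to $Y$ by $y$. Then $p$ and $p'$ are cells of $F$ over the same cell of $T\pi$, and (\ref{eq:local}) identifies both $W_{p(y)}$ and $W_{p'(y)}$ with the fibre of $\overline{F^*Z}$ over that cell. A lift $w$ determines a diagram $\pi \to F^*W \to \overline{F^*Z}$, and both $p(w)$ and $p'(w)$ correspond to its composite.
\end{proof}

\section{Test theorem}
\label{sec:test}

\subsection{Overview}
Every weak $n$-category $A$ is presented by generators of dimension at most $n$ and relations between $n$-cells. In section(\ref{ssec:computads}) we show that the free algebra on the canonical generators lifts the coherence cells of $\D_n$ uniquely. The test theorem is proved in section(\ref{ssec:test}) by applying the descent theorem twice, once to the generators and once to the relations. Section(\ref{ssec:homotopy}) compares homotopy theories.

\subsection{The terminal computad}
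\label{ssec:computads}
A computad is specified by giving, for each $k$ in turn, a set of generating $k$-cells, whose sources and targets are parallel cells of the algebra freely generated in lower dimensions. We use the following description of the free $K_\omega$-algebra on a computad, due to Dean, Finster, Markakis, Reutter and Vicary \cite{DFMRV}. Its cells are generated inductively, with no identifications, by two rules. Each generator is a cell; and if $\kappa$ is an operation chosen by the contraction of $K_\omega$, and $x$ is a diagram of the appropriate shape made from cells already constructed, then the formal composite $\kappa(x)$ is a cell. In particular each operation of $K_\omega$ is either an identity, or is obtained by substituting simpler operations into some $\kappa$.

Given a weak $n$-category $A$, define a free $K_\omega$-algebra $Q_\omega A$ and a morphism $\varepsilon:Q_\omega A \to A$ by induction on dimension. The generating objects are the objects of $A$. For $1 \leq k \leq n$ there is one generator $u \to v$, sent by $\varepsilon$ to $a$, for each pair of parallel $(k{-}1)$-cells $u,v$ and each cell $a:\varepsilon u \to \varepsilon v$. There are no generators above dimension $n$. This is Garner's cofibrant replacement \cite{Gar}, stopped at dimension $n$. Put
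\[ QA=t_nQ_\omega A, \qquad\qquad \D_n=Q1. \]
Then $\D_n$ is countable, and $\varepsilon:QA \to A$ has all the properties of a trivial fibration except injectivity on parallel $n$-cells. The construction is functorial, and the morphism $Q_\omega A \to Q_\omega 1$ sends generators to generators.

A $k$-cell of $Q_\omega 1$, with $k \geq 1$, is defined inductively to be \emph{thin} when it is a formal composite $\kappa(x)$ in which all the $k$-cells of $x$ are thin. Thus all cells above dimension $n$ are thin.

\begin{lemma}\label{lem:thin}
Let $p$ be an operation of dimension $k \geq 1$, and $x$ a diagram in $Q_\omega 1$ whose shape is the arity of $p$. Lifts are taken along $Q_\omega A \to Q_\omega 1$.
\begin{enumerate}
\item The cell $p(x)$ is thin iff all the $k$-cells of $x$ are.
\item The source of a thin cell of dimension at least $2$ is thin iff its target is.
\item Applying $p$ gives a bijection from lifts of $x$ to lifts of $p(x)$.
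\item Thin cells lift uniquely.
\end{enumerate}
Thinness passes to $\D_n$, and the same statements hold for $QA \to \D_n$, except that for $k=n$ the map in \textup{(3)} is only asserted to be surjective.
\end{lemma}

\begin{proof}
We prove (1) and (3) by induction on $p$, the case of an identity being trivial. Let $p$ be obtained by substituting operations $p_e$ into $\kappa$, where $e$ runs through the cells of the arity of $\kappa$. The arity $\pi$ of $p$ is the colimit of the arities $\pi_e$ of the $p_e$, and $p(x)=\kappa(y)$ where $y_e=p_e(x|_{\pi_e})$. Each $k$-cell of $\pi$ lies in some $\pi_e$ with $e$ of dimension $k$, and (1) follows. The lifts of $\kappa(y)$ are the formal composites $\kappa(\tilde y)$ with $\tilde y$ a lift of $y$. By induction these correspond to compatible families of lifts of the $x|_{\pi_e}$, that is, to lifts of $x$.

We prove (2) and (4) by induction on the thin $j$-cell $\kappa(y)$. Its source and target are the values of operations on the source and target diagrams of $y$. The $(j{-}1)$-cells and $j$-cells of $y$ are arranged in chains, whose first $(j{-}1)$-cells are those of the source diagram, and whose last ones are those of the target diagram. The $j$-cells in these chains are thin. Applying the inductive hypothesis along each chain, we obtain (2) from (1). In the same way a lift of the source diagram extends uniquely to a lift of $y$, and we obtain (4) from (3). By symmetry (4) also holds with targets in place of sources.

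All $(n{+}1)$-cells are thin. So by (2) thinness passes to $\D_n$, and by (4) and its dual, zigzags of $(n{+}1)$-cells lift. Consequently an $n$-cell of $QA$ has a representative over any given representative of its image in $\D_n$. The statements about $QA \to \D_n$ follow from this and those already proved.
\end{proof}

\subsection{The theorem and its proof}
\label{ssec:test}

\begin{theorem}\label{thm:test}
\emph{({\bf Test theorem})} For an operad $P$ under $K$ the following are equivalent.
\begin{enumerate}
\item $P$ is semi-strict.
\item $\D_n$ is equivalent to a $P$-algebra.
\item There is a functor $\st$ from weak $n$-categories to $P$-algebras, and a span of trivial fibrations of $K$-algebras $\st(A) \leftarrow A' \rightarrow A$ natural in $A$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (3) implies (1), and (1) implies (2). Assume (2), and fix trivial fibrations $f:C \to Y$ and $g:C \to \D_n$ with $Y$ a $P$-algebra.

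{\bf Coherence cells}. We claim that $gc$ is thin whenever $fc$ is structural. Such a $c$ is the image of a cell of $PY \times_Y C$ which is vertical for the trivial fibration $PY \times_Y C \to TY$. We show by descending induction on $k$ that each vertical $k$-cell $u:a \to b$ has thin image in $\D_n$. Choose a vertical cell $u':b \to a$. The composite $u' \circ u$ and the identity of $a$ are parallel and lie over the same cell of $TY$. So they are equal if $k=n$, and otherwise they are joined by a vertical cell, whose image is thin by induction. By parts (1) and (2) of lemma(\ref{lem:thin}), the image of $u' \circ u$ is thin, and hence so is that of $u$.

{\bf Generators}. Put $Z=C \times_{\D_n} QA$. By the claim and lemma(\ref{lem:thin}) it is a covering of $C$, so theorem(\ref{thm:descent}) gives a $P$-algebra $W$ with $Z \cong C \times_Y W$. The maps $Z \to W$ and $Z \to QA$ are pullbacks of $f$ and $g$, and so are trivial fibrations. The composite $Z \to QA \to A$ is a trivial fibration except that it may identify parallel $n$-cells.

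{\bf Relations}. For an algebra $X$, let $X^{[2]}$ be the algebra with the same cells as $X$ below dimension $n$, whose $n$-cells are the pairs of parallel $n$-cells of $X$. Then $Z^{[2]} \to W^{[2]}$ is a trivial fibration onto a $P$-algebra. Let $E \subseteq Z^{[2]}$ be the sub-$K$-algebra consisting of all the lower cells, and of the pairs whose members have the same image in $A$. A structural $n$-cell of $W^{[2]}$ has the form $(w,w)$, so any cell over it has the form $(z,z)$ and belongs to $E$. Thus the inclusion of $E$ is a covering.

By theorem(\ref{thm:descent}) this inclusion is the pullback of a morphism of $P$-algebras $E' \to W^{[2]}$, which is therefore injective, and bijective below dimension $n$. Each pair of parallel $(n{-}1)$-cells of $W$ lifts to a parallel pair in $Z$, and the $n$-cells between these correspond bijectively. Since $E$ is an equivalence relation on $n$-cells, it follows that $E'$ is one too. Hence $\st(A)=W/E'$ is a $P$-algebra, $A'=Z/E$ is a $K$-algebra, and the induced maps $A' \to \st(A)$ and $A' \to A$ are trivial fibrations. Each step is functorial in $A$.
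\end{proof}

\begin{remark}
The finiteness of $n$ is used in the descending inductions, and it is essential to the statement. The free algebra on the terminal $\omega$-computad has a cell between any two parallel cells, and so is equivalent to the terminal algebra.
\end{remark}

\subsection{Comparison of homotopy theories}
\label{ssec:homotopy}
Write $\phi:K \to P$ for the given morphism, and $\phi_!$ for the left adjoint to the forgetful functor from $P$-algebras to $K$-algebras. The natural candidate for a $P$-algebra equivalent to $\D_n$ is $\phi_!\D_n$. When it succeeds in the following strong sense, the functor $\st$ is inverse to the forgetful functor up to homotopy.

\begin{theorem}\label{thm:coherence}
Suppose that the unit $\eta:\D_n \to \phi_!\D_n$ is a trivial fibration. Then $\st$ may be chosen so that, for $P$-algebras $A$, there is a natural trivial fibration of $P$-algebras $\st(A) \to A$. Consequently, for any class of morphisms of weak $n$-categories which contains the trivial fibrations and has the two-out-of-three property, the forgetful functor induces an equivalence between the localisations at this class and at its preimage.
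\end{theorem}

\begin{proof}
In the proof of theorem(\ref{thm:test}) take $Y=\phi_!\D_n$, $C=\D_n$ and $f=\eta$, so that $Z=QA$. Let $A$ be a $P$-algebra. We shall show that $\varepsilon:Z \to A$ factors through a morphism of $P$-algebras $W \to A$.

Let $y$ be a diagram in $Y$ and $p$ an operation of that arity, of dimension less than $n$. Then $w \mapsto p(w)$ is a bijection from the lifts of $y$ to $W_{p(y)}$. For operations of $K$ this follows from lemma(\ref{lem:thin}) on lifting $y$ to $\D_n$, and the last assertion of theorem(\ref{thm:descent}) extends it to those of $P$.

Define a globular set $N$ over $Y$ as follows. A cell over the $k$-cell $y$ consists of a subset of $W_y \times A_k$ and, if $k>0$, of parallel source and target cells of $N$ over those of $y$, whose subsets contain the sources and targets of its elements. For $k<n$ the subset is required to be the graph of a function on $W_y$. An \emph{element} of a diagram $\nu$ in $N$ is a diagram $(w,a)$ in $W \times A$ belonging cell by cell to the subsets of $\nu$. Let $p(\nu)$ be given by the set of all $(p(w),p(a))$, where $(w,a)$ is an element of $\nu$. Below dimension $n$, the previous paragraph shows that this is a graph, and that each of its members comes from a unique element of $\nu$.

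This makes $N$ a $P$-algebra over $Y$. The unit law is clear. For associativity, consider an element of a diagram whose cells have the form $p_e(\nu|_{\pi_e})$, and choose for each $e$ an element of $\nu|_{\pi_e}$ from which it comes. The choices are unique when $e$ has dimension less than $n$, so they are compatible with sources and targets, and glue to an element of $\nu$.

Send a cell $d$ of $\D_n$ to the graph of $W_{\eta d} \cong Z_d \to A$. By part (3) of lemma(\ref{lem:thin}) this is a morphism of $K$-algebras $\D_n \to N$ over $Y$. By adjunction it extends to a section $Y \to N$ in $P$-algebras. Since $\eta$ is surjective all the values of this section are graphs, and together they form the required morphism $W \to A$.

This morphism identifies the pairs in $E'$, and so induces $\st(A) \to A$. The latter is natural, and is a trivial fibration, because the same is true of $A' \to \st(A)$ and $A' \to A$. For the last statement, $\st$ preserves the given class by two-out-of-three, and both composites of $\st$ with the forgetful functor are joined to the identity by natural trivial fibrations. This applies equally to ordinary and to $\infty$-categorical localisations.
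\end{proof}

\section{Homotopy types do not suffice}
\label{sec:types}

\subsection{Overview}
From now on $n \geq 3$. In a higher groupoid the automorphisms of a $2$-cell commute up to homotopy, whereas in a braided monoidal category they need not. We shall encode the commutation of two pure braids by strict equations between $2$-dimensional operations, and show that these equations can be imposed on any homotopy type. Section(\ref{ssec:braids}) contains a consequence of the descent theorem which detects the failure of semi-strictness. The operad is constructed in section(\ref{ssec:marked}), and the theorem is proved in section(\ref{ssec:types}).

\subsection{Braids}
\label{ssec:braids}
Gray categories are the algebras of the contractible $3$-operad whose operations of dimension at most $2$ are those of sesquicategories \cite{Bat98,BCW}. Let $B_r$ be the free braided strict monoidal category on $r$ objects \cite{JS}, regarded as a Gray category with one object and one $1$-cell. Its $2$-cells are words in $r$ letters, and its $3$-cells are braids with labelled strands. Choosing a contraction and repeating the $3$-cells, we regard it as a weak $n$-category.

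Let $P$ be an operad under $K$, and suppose given trivial fibrations $f:C \to Y$ and $g:C \to B_1$ with $Y$ a $P$-algebra. Let $e$ be any $1$-dimensional operation of $P$ of degenerate arity. Choose an object $c_0$ of $C$, a $1$-cell $c_1:c_0 \to c_0$ over $e(fc_0)$, and a $2$-cell $c_2:c_1 \to c_1$ over the word of length one. Put $y=fc_2$.

\begin{lemma}\label{lem:braids}
In this situation there are a morphism of $P$-algebras $W \to Y$ along which structural cells lift uniquely, an object $w$ of $W$, and $2$-cells $a,b:e(w) \to e(w)$ over $y$, such that $v(a,b) \neq v(b,a)$ for every operation $v$ of $P$ having the arity of binary vertical composition.
\end{lemma}

\begin{proof}
As in the proof of theorem(\ref{thm:test}), a $2$-cell of $C$ over a structural cell has a composite which is joined to an identity by a $3$-cell. So $g$ sends it to the empty word. The empty word, the $1$-cell, and all cells of dimension at least $3$ lift uniquely along the morphism $B_2 \to B_1$ which forgets labels. Hence $Z=C \times_{B_1} B_2$ is a covering of $C$, and it descends to some $W \to Y$. Since $Z \cong C \times_Y W$, this map lifts structural cells uniquely and is bijective in dimensions $0$ and $1$.

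Let $a$ and $b$ be the images of the two lifts of $c_2$ to $Z$. If $v$ comes from $K$, then $v(a,b)$ and $v(b,a)$ are the images of distinct cells of $Z$ over one cell of $C$, and so are distinct. The last assertion of theorem(\ref{thm:descent}) extends this to all $v$.
\end{proof}

\subsection{Marked simplicial groupoids}
\label{ssec:marked}
We model homotopy types by the category $\sGpd$ of simplicially enriched groupoids, with the model structure of Dwyer and Kan \cite{DK}, in which every object is fibrant. For a simplicial set $X$, let $SX$ be its unreduced suspension, and let $\Sigma X$ be the simplicial groupoid freely generated by two objects and a simplicial set $X$ of arrows from one to the other. Both constructions preserve cofibrations and trivial cofibrations.

The point $I^0$ and the objects $I^{k+1}=\Sigma S^k\Delta^0$ form a coglobular object. Its boundary inclusions are cofibrations, and its cosource and cotarget maps are trivial cofibrations. Let $\Pi G$ be the $\omega$-globular set of maps $I^k \to G$. Diagrams $\pi \to \Pi G$ are then represented by a weakly contractible simplicial groupoid $|\pi|$.

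Suppose that $U:\ca C \to \sGpd$ has a left adjoint $L$, whose units are weak equivalences bijective on objects. The natural operations on the functor $\Pi U$ form an $\omega$-operad $\ca O_U$, which is the coendomorphism operad \cite{Bat98} of $LI^\bullet$. It is contractible, since a parallel pair of operations of arity $\tr\pi$ gives a map $\partial I^k \to UL|\pi|$, and this extends over $I^k$. We fix a contraction on $\ca O_{\mathrm{id}}$. This makes $\Pi_nG=t_n\Pi G$ a weak $n$-category, the \emph{fundamental $n$-groupoid} of the homotopy type $G$. Through $\ca O_{\mathrm{id}} \to \ca O_U$ it also makes $t_n\ca O_U$ an operad under $K$.

The $1$-cells and $2$-cells of $\Pi G$ are the arrows of the groupoids $G_0$ and $G_1$, and we regard $G_0$ as a subgroupoid of $G_1$. They form a sesquicategory, naturally in $G$. Whiskering is composition in $G_1$, and the vertical composite of $\alpha_1:f_0 \to f_1$ and $\alpha_2:f_1 \to f_2$ is $\alpha_2f_1^{-1}\alpha_1$. The formula
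\begin{equation}\label{eq:swap}
\chi(\alpha_1,\alpha_2)=(\alpha_2f_1^{-1}f_0,\; f_2f_1^{-1}\alpha_1)
\end{equation}
defines a natural bijection of the set of vertically composable pairs, preserving $f_0$ and $f_2$. For horizontally composable $a:f \to f'$ and $b:g \to g'$ it satisfies $\chi(ga,bf')=(bf,g'a)$.

A \emph{chain} is a vertically composable triple $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, and $\mu(\alpha)$ denotes its composite. A chain is \emph{special} when its four $1$-cells are equal. Let $\chi_1$ and $\chi_2$ apply $\chi$ to the first two and to the last two entries of a chain, and define $\tau_i$ for $i \in \Z/8$ by
\[ (\tau_1,\dots,\tau_8)=(\chi_1,\chi_1,\chi_2,\chi_2,\chi_1^{-1},\chi_1^{-1},\chi_2^{-1},\chi_2^{-1}). \]
On special chains each $\tau_i$ just transposes two entries.

Let $\Omega G$ be the Kan complex whose $m$-simplices are the maps $\Sigma S\Delta^m \to G$. It is the disjoint union, over parallel $1$-cells $f,g$, of the spaces of paths from $f$ to $g$. Thus its vertices are the $2$-cells, and its fundamental groups are abelian. Chains are represented by a weakly contractible object, so we may choose, naturally in $(G,\alpha)$, edges
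\[ \omega_i(\alpha):\mu(\alpha) \longrightarrow \mu(\tau_i\alpha) \]
of $\Omega G$. For the same reason, if $\tau_j=\tau_i^{-1}$ then $\omega_j(\tau_i\alpha)$ is inverse to $\omega_i(\alpha)$ up to homotopy. So when $\alpha$ is special, the octagon formed by the edges $\omega_i(\tau_{i-1}\cdots\tau_1\alpha)$ represents a commutator of two loops, and is null-homotopic. We choose an extension of it to the cone on an octagon, naturally in $(G,\alpha)$, by doing so in the object representing special chains.

Suppose that to each $2$-cell $\alpha$ of $G$ is assigned a parallel $2$-cell $\hat\alpha$, and extend this notation entrywise to chains. We define a simplicial set $\Gamma$ and a map $\Gamma \to \Omega G$.
\begin{itemize}
\item For each $i \in \Z/8$ and chain $\alpha$ there is a vertex $(i,\alpha)$, sent to $\mu(\alpha)$.
\item For each $i$ and $\alpha$ there is an edge $[i,\alpha]$ from $(i,\tau_i^{-1}\hat\alpha)$ to $(i+1,\hat\alpha)$, sent to $\omega_i(\tau_i^{-1}\hat\alpha)$.
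\item For each special $\alpha$, a cone is attached to the octagon formed by the edges $[i,\tau_i\cdots\tau_1\alpha]$, and is mapped by the extension chosen for $\hat\alpha$.
\end{itemize}

\begin{definition}
A \emph{marking} of a simplicial groupoid $G$ consists of an edge $\alpha \to \hat\alpha$ of $\Omega G$ for each $2$-cell $\alpha$, together with an extension of $\Gamma \to \Omega G$ over the cone on each connected component of $\Gamma$.
\end{definition}

Morphisms of marked simplicial groupoids are required to preserve these data. From now on $U$ is the forgetful functor to $\sGpd$. The construction of its left adjoint resembles that of free algebraic fibrant objects in \cite{Nik}.

\begin{lemma}\label{lem:marked}
The functor $U$ has a left adjoint $L$, and each unit $G \to ULG$ is a trivial cofibration which is bijective on objects.
\end{lemma}

\begin{proof}
We construct $G=G^0 \subseteq G^1 \subseteq \cdots$ so that $\hat\alpha$ is defined in $G^j$ for the $2$-cells $\alpha$ of $G^{j-1}$, where $G^{-1}$ is empty. Let $\Gamma^j \to \Omega G^j$ be defined as above, using the chains of $G^j$ to index the vertices and those of $G^{j-1}$ to index the edges and cones. Then $G^{j+1}$ is obtained from $G^j$ by freely adjoining
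\begin{enumerate}
\item an edge $\alpha \to \hat\alpha$, with a new endpoint, for each $2$-cell of $G^j$ not in $G^{j-1}$;
\item a cone on each component of $\Gamma^j$ not contained in $\Gamma^{j-1}$.
\end{enumerate}
Each of these is a pushout of $\Sigma SX \to \Sigma SX'$, for an inclusion $X \subseteq X'$ of connected simplicial sets. Such a pushout adds no objects or $1$-cells, and it adjoins free generators in each simplicial degree. In particular $G^j_1$ is obtained from $G_1$ by adjoining free generators, the cells $\hat\alpha$ are distinct generators among these, and all $1$-cells lie in $G_0$.

If $\alpha$ is a chain of $G^j$ not in $G^{j-1}$, then $\hat\alpha$ does not lie in $G^j$, and so neither does $\tau_i^{-1}\hat\alpha$. Hence $\Gamma^j$ is a union of components of $\Gamma^{j+1}$. It follows that $LG=\bigcup_j G^j$ is marked. Each cell adjoined is a part of the marking, so a map from $G$ to a marked object extends uniquely, stage by stage, to a morphism of marked objects.

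It remains to show that the components of $\Gamma^j$ are contractible, for then all the inclusions $X \subseteq X'$ are trivial cofibrations. Consider the graph underlying $\Gamma^j$ before the cones are attached. Since $\alpha \mapsto \hat\alpha$ is injective, each vertex has at most one incoming and one outgoing edge. So each component is a path, possibly infinite, or a directed cycle.

At a vertex $(i,\beta)$ of a cycle, all the entries of both $\beta$ and $\tau_i\beta$ are free generators. A free generator multiplied by a non-identity arrow of $G_0$ is not a free generator. So in the relevant instance of (\ref{eq:swap}) one has $f_0=f_1=f_2$, and $\tau_i$ leaves the four $1$-cells of $\beta$ unchanged. Going round the cycle one meets both $\chi_1$ and $\chi_2$, so its chains are special. The cycle therefore passes through $(1,\hat\alpha)$ for some special $\alpha$, and is the octagon of $\alpha$ and of no other special chain. Thus exactly one cone is attached to each cycle, and none to the paths.
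\end{proof}

\subsection{The theorem and its proof}
\label{ssec:types}

\begin{theorem}\label{thm:types}
For every $n \geq 3$ there is an operad $P$ under $K$ such that the fundamental $n$-groupoid of every homotopy type is naturally equivalent to a $P$-algebra, but $B_1$ is not equivalent to any $P$-algebra. The latter remains true for every choice of morphism $K \to P$.
\end{theorem}

\begin{proof}
Take $P=t_n\ca O_U$. By lemma(\ref{lem:marked}) and Brown's factorisation lemma, $G$ and $ULG$ are joined by a natural span of trivial fibrations of $\sGpd$. Applying $\Pi_n$ gives an equivalence between $\Pi_nG$ and the $P$-algebra $\Pi_nULG$.

We record some equations which hold in $P$. In a marked simplicial groupoid, let $u_i(\alpha)$ be the image of the apex of the cone on the component of $(i,\alpha)$, and put $v_i(\alpha)=u_i(\tau_i^{-1}\alpha)$. These are natural operations parallel to $\mu$, and the edge $[i,\alpha]$ shows that
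\begin{equation}\label{eq:first}
v_i(\hat\alpha)=u_{i+1}(\hat\alpha).
\end{equation}
Next, for $2$-cells $a:f \to f'$, $a':f' \to f''$, $b:g \to g'$ and $b':g' \to g''$, one has
\[ \chi_1(ga,bf',b'f')=(bf,g'a,b'f'), \qquad \chi_2(ga,ga',bf'')=(ga,bf',g'a'). \]
So for each $i$ there are triples $\lambda_i,\lambda'_i$ of whiskering operations, defined on one pasting scheme with three $2$-cells, such that $\tau_i\lambda_i=\lambda_i'$. Therefore
\begin{equation}\label{eq:second}
u_i(\lambda_i)=v_i(\lambda'_i).
\end{equation}

Suppose that $Y \leftarrow C \rightarrow B_1$ is an equivalence with $Y$ a $P$-algebra. Applying $t_3$ we may assume that $n=3$. The sesquicategory operations then make every $P$-algebra a Gray category. Let $e$ be the identity $1$-cell operation of this structure, and choose $c_0$, $c_1$ and $y$ as in section(\ref{ssec:braids}). The $2$-cells $e(fc_0) \to e(fc_0)$ and the $3$-cells between them form a strict monoidal category $\ca M$ under vertical composition $\otimes$, with a braiding $\gamma$ given by interchange.

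For parallel $2$-dimensional operations $q,q'$ of the same arity, let $\theta(q,q')$ be the operation $q \to q'$ of degenerate arity. Parallel $3$-dimensional operations of the same arity are equal, so these are invertible, are closed under composition, and are compatible with substitution. Put $z=\hat y$, and let $A_i$ be the value of $\theta(\mu,u_i)$ at $(z,z,z)$. By (\ref{eq:first}) the value of $\theta(\mu,v_i)$ there is $A_{i+1}$. Whiskering by identities is trivial, so by (\ref{eq:second}) the value $\gamma_i$ of $\theta(\mu(\lambda_i),\mu(\lambda_i'))$ at $(z,z,z)$ is $A_{i+1}^{-1}A_i$. Hence $\gamma_8\cdots\gamma_1=1$. But $\gamma_i$ is $(\gamma_{z,z} \otimes 1)^{\pm 1}$ or $(1 \otimes \gamma_{z,z})^{\pm 1}$, according as $\tau_i$ is $\chi_1^{\pm 1}$ or $\chi_2^{\pm 1}$. Since $z \cong y$ and $\gamma$ is natural, we conclude that
\begin{equation}\label{eq:commute}
(\gamma_{y,y} \otimes 1)^2 \quad\text{and}\quad (1 \otimes \gamma_{y,y})^2 \quad\text{commute in}\quad \Aut(y \otimes y \otimes y).
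\end{equation}

The operations of $K$ make the $2$-cells $c_1 \to c_1$ into a monoidal category. The two trivial fibrations restrict to monoidal equivalences from it to the category of braids, and to $\ca M$ with the tensor product coming from $K$. The operations $\theta$ give a coherent isomorphism between this tensor product and $\otimes$. So $\ca M$ is monoidally equivalent to the category of braids, with $y$ corresponding to the generating object. Then $\gamma_{y,y}$ corresponds to the $d$-th power of the generating braid on two strands, for some integer $d$.

If $d=0$, then in the algebra $W$ of lemma(\ref{lem:braids}) the $3$-cell $\gamma_{a,b}$ lies over an identity. By unique lifting it is an identity, so that $a \otimes b=b \otimes a$, contrary to that lemma. Thus $d \neq 0$. Now (\ref{eq:commute}) says that $\sigma_1^{2d}$ and $\sigma_2^{2d}$ commute in the braid group on three strands. This is false, since their images
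\[ \begin{pmatrix} 1 & 2d \\ 0 & 1 \end{pmatrix} \qquad \begin{pmatrix} 1 & 0 \\ -2d & 1 \end{pmatrix} \]
under the standard homomorphism to $\mathrm{SL}_2(\Z)$ do not commute.
\end{proof}

\section{There is no strictest notion of $n$-category}
\label{sec:strictest}

The category of operads with contraction is locally finitely presentable \cite{BCW}. Its objects may be presented by generating operations, together with equations between expressions formed by substitution and contraction. The aim of this section is to prove

\begin{theorem}\label{thm:strictest}
Let $n \geq 3$.
\begin{enumerate}
\item No algorithm decides whether a finitely presented operad with contraction is semi-strict.
\item For every semi-strict $P'$ there is a semi-strict $P$ admitting no morphism of operads $P \to P'$. If $P'$ has a recursively enumerable presentation, then $P$ may be taken to be finitely presented.
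\end{enumerate}
\end{theorem}

\noindent The morphisms in (2) are not required to preserve contractions. The method is the one familiar from the undecidability of Markov properties. We write down equations which are harmless when two elements of a monoid differ, and which set off the Eckmann--Hilton argument when they agree.

Fix operations of $K$ giving an identity $1$-cell $e$, a composite $g \cdot f$ of $1$-cells, whiskerings $g \cdot a$ and $b \cdot f$ whose sources and targets are given by this composite, and a vertical composite $\circ$. For $a:f \to f'$ and $b:g \to g'$ consider the six pairs of operations
\[ \begin{array}{ccc}
(f \cdot e,\; f) & (e \cdot f,\; f) & (g \cdot f,\; g \cdot f) \\[2pt]
(a \cdot e,\; a) & (e \cdot a,\; a) & \big((b \cdot f') \circ (g \cdot a),\; (g' \cdot a) \circ (b \cdot f)\big).
\end{array} \]
The members of each pair have the same arity, and each pair in the second row has the pair above it as its source and its target.

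Let $M$ be a monoid given by a presentation, and let $w,w'$ be words in its generators. The operad with contraction $P(M,w,w')$ has the following generators.
\begin{itemize}
\item For $s$ a generator of $M$ or the extra symbol $0$, a unary operation $h_s$ on $1$-cells, and a unary operation $h_s$ on $2$-cells having the former as source and target.
\item For each of the six pairs $(p,p')$, an operation $t_{p,p'}$ of the same arity. In dimension $2$ its source and target are the generator belonging to the pair above.
\end{itemize}
For a word $u$ write $h_u$ for the corresponding composite of the $h_s$, and write $p(h)$ for the result of substituting $h$ into all the arguments of $p$ of positive dimension. The equations are $h_u=h_{u'}$ for each defining relation $u=u'$ of $M$, together with
\[ h_0(e)=e, \qquad t_{p,p'}(h_wh_0)=p(h_0), \qquad t_{p,p'}(h_{w'}h_0)=p'(h_0). \]
This presentation is finite when that of $M$ is. By a \emph{solution} in an operad we mean any choice of operations $e$, $\cdot$, $\circ$, $h_s$ and $t_{p,p'}$, with the stated arities, sources and targets, satisfying these equations. A morphism of operads out of $P(M,w,w')$ gives a solution.

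\begin{lemma}\label{lem:equal}
An operad under $K$ which contains a solution with $h_w=h_{w'}$ is not semi-strict.
\end{lemma}

\begin{proof}
In such an operad $p(h_0)=p'(h_0)$ for all six pairs. Let $a,b:e(x) \to e(x)$ be $2$-cells of an algebra. Then $h_0a$ and $h_0b$ are also $2$-cells $e(x) \to e(x)$, and whiskering by $e(x)$ on either side leaves them unchanged. So the last pair gives $h_0b \circ h_0a=h_0a \circ h_0b$. By lemma(\ref{lem:braids}), applied to $v(a,b)=h_0b \circ h_0a$, no algebra is equivalent to $B_1$.
\end{proof}

\begin{lemma}\label{lem:unequal}
If $w \neq w'$ in $M$, then $P(M,w,w')$ is semi-strict.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the globular set with one object, with $M$ as its set of $1$-cells, and with exactly one cell between any two parallel cells of positive dimension less than $n$. A diagram $\lambda:\pi \to \Lambda$ is a labelling of the $1$-cells of $\pi$ by elements of $M$. Consider the operations on $A \times \Lambda$, natural in the weak $n$-category $A$, of the form
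\[ (x,\lambda) \longmapsto (p_\lambda(x),\ell(\lambda)), \]
where each $p_\lambda$ is an operation of $K$ of arity $\pi$, and whose iterated sources and targets have the same form. They are closed under substitution, and so form an operad $K_M$.

Given a parallel pair of operations of $K_M$ of arity $\tr\pi$, and a labelling $\lambda$ of $\pi$, evaluate the first at the source of $\lambda$ and the second at the target. This gives parallel operations of $K$, and we let $p_\lambda$ be the operation between them chosen by the contraction. We put $\ell(\lambda)=1$ in dimension one; in higher dimensions $\ell(\lambda)$ is forced. In dimension $n$ no other choice is possible, so this is a contraction on $K_M$. The induced morphism $K \to K_M$ sends $p$ to an operation with $p_\lambda=p$ for all $\lambda$, since this holds for identities and is preserved by substitution and contraction. Hence the trivial fibration $A \times \Lambda \to A$ is a morphism of $K$-algebras, and $K_M$ is semi-strict.

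It therefore suffices to give a contraction preserving morphism $P(M,w,w') \to K_M$. Let $h_s$ act as the identity on $A$, and multiply labels on the left by $s$, or replace them by $1$ if $s=0$. Define $t_{p,p'}$, first in dimension $1$ and then in dimension $2$, as follows. At the constant labelling $w$ it acts as $p$ does at the constant labelling $1$. At the constant labelling $w'$ it acts as $p'$ does at the constant labelling $1$. At all other labellings it acts as the operation chosen by the contraction between its source and target. The first two cases do not overlap, since $w \neq w'$ and each of the six arities has a $1$-cell. The equations hold by construction.
\end{proof}

\begin{proof}[Proof of theorem(\ref{thm:strictest})]
By the two lemmas, $P(M,w,w')$ is semi-strict iff $w \neq w'$ in $M$. Taking for $M$ a finitely presented monoid with unsolvable word problem \cite{Pos} proves (1).

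Let $P'$ be semi-strict. Let $M$ be a simple group of cardinality greater than that of the set of operations of $P'$, presented as a monoid by its multiplication table and unit, and let $w \neq w'$ be elements of $M$. For any solution in $P'$, the homomorphism $s \mapsto h_s$ to the monoid of unary $2$-dimensional operations is not injective, and so is trivial. Then $h_w=h_{w'}$, contrary to lemma(\ref{lem:equal}). Thus the semi-strict operad $P(M,w,w')$ has no morphism to $P'$.

Finally let $P'$ have a recursively enumerable presentation, and take $M$ as in the proof of (1). A solution consists of finitely many operations subject to finitely many equations, so the set of pairs $(w,w')$ having a solution in $P'$ is recursively enumerable. By lemma(\ref{lem:equal}) it is contained in the set of pairs with $w \neq w'$, which is not recursively enumerable. So some pair with $w \neq w'$ has no solution in $P'$, and $P=P(M,w,w')$ is as required.
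\end{proof}

\end{document}
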